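\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label={(\roman*)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}
\newtheorem{rmk}[Thm]{Remark}
\newtheorem*{nrmk}{Remark}

\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\BG}{\mathbf{B}\Gamma}
\newcommand{\vuto}[1]{\rightsquigarrow_{#1}}
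\DeclareMathOperator*{\colim}{colim}

\title[Projective toposes]{Projective toposes, the Ramsey property,\\ and virtual cocones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Gleason's theorem for Grothendieck toposes. Every coherent surjection onto a topos splits if and only if the topos satisfies a Ramsey property. When there are enough points, this happens exactly when the virtual ultracategory of points carries a virtual cocone.

We deduce a characterisation of the base toposes over which Deligne's completeness theorem holds. Every topos has a unique irreducible projective Stone cover. For an irreducible topos, this cover has a compact Galois group and a Galois correspondence. Gleason covers, separable closures and universal minimal flows are special cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

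A topos with enough points can be recovered from its points and the ways in which ultrafamilies of them converge \cite{Saa,Ham,GMT}. This structure is called a \emph{virtual ultracategory}, or vu-category. It lets us ask of toposes the questions that ultrafilters answer for spaces. Saadia and Yuksel \cite{SY} have done so for the basic classes of morphisms. In particular, they show that a surjection reaches every point up to a virtual retraction.

Their theorem splits a surjection one point at a time. We ask when a surjection can be split globally. For spaces the answer is Gleason's theorem \cite{Gle}: the projective compact Hausdorff spaces are the extremally disconnected ones, and every compact Hausdorff space has a unique irreducible cover by such a space.

Johnstone \cite{Joh} constructed a Gleason cover of any topos, with De Morgan's law in the role of extremal disconnectedness. Beyond locales, this cover need not be projective. For a non-trivial finite group $\Gamma$, the topos $\BG$ is its own Gleason cover, and the finite covering $\Set\to\BG$ has no section. We show that the missing condition is a Ramsey property.

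\subsection*{Notations}
We work in ZFC, and topos means Grothendieck topos. We write $2$ for $1\sqcup 1$, and $A_p$ for the stalk of an object $A$ at a point $p$. A \emph{Barr cover} of $\E$ is a surjection $\pi:\G\to\E$ from the topos of sheaves on a complete Boolean algebra. Every topos has one \cite{Barr}. A separating set of points $X$ gives the Barr cover $\Set^X\to\E$, and we then write
\[|A|=\{(x,\xi) : x\in X,\ \xi\in A_x\}\]
for the set of germs of $A$.

\subsection*{Projective toposes}
A geometric morphism $\F\to\E$ is \emph{coherent} if $\F$ is the topos of sheaves on a coherent category internal to $\E$. We call $\E$ \emph{projective} if every coherent surjection onto it has a section. In logical terms, every coherent theory over $\E$ that is everywhere consistent has a model in $\E$ itself.

The \emph{Ramsey property} concerns arbitrary colourings of the germs of a sheaf. It asks that each colouring agree with a single continuous colouring on some realisation of every finite configuration of germs (Definition~\ref{def:ramsey}).

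A \emph{vu-cocone} assigns to each point $x$ a vu-arrow $\gamma_x$ out of $x$. For each vu-arrow $f$ from $x$ to $(y_t)$, the arrows $\gamma_x$ and $\gamma_{y_t}\circ f$ must have a common thickening (Definition~\ref{def:cocone}). Vu-cocones generalise terminal objects, much as the vu-retracts of \cite{SY} generalise retracts.

\begin{MThm}\label{A}
For a topos $\E$, the following are equivalent:
\begin{enumerate}
\item $\E$ is projective;
\item every compact regular locale in $\E$ that surjects onto $\E$ has a section;
\item every Boolean algebra $B$ in $\E$ for which $2\to B$ is monic has a homomorphism to $2$;
\item $\E$ has the Ramsey property, for one or equivalently every Barr cover.
\end{enumerate}
If $X$ is a separating set of points, they are also equivalent to:
\begin{enumerate}[start=5]
\item the vu-category of points on $X$ carries a vu-cocone.
\end{enumerate}
\end{MThm}

\subsection*{Deligne's theorem over a base}
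The main source of toposes with enough points is Deligne's theorem \cite[VI.9]{SGA}. We say that \emph{Deligne's theorem holds over $\E$} if, for each coherent $\F\to\E$, the local sections $\E/A\to\F$ are jointly surjective.

\begin{MThm}\label{B}
Deligne's theorem holds over $\E$ if and only if $\E$ is Boolean and $\E/W$ is projective for some object $W$ covering $1$.
\end{MThm}

\subsection*{The projective cover}
A \emph{Stone cover} of $\E$ is a surjection from the spectrum of a Boolean algebra in $\E$. It is \emph{irreducible} if no proper closed subtopos of it still surjects. A topos is called irreducible if finite products of non-initial objects are non-initial.

\begin{MThm}\label{C}
Every topos $\E$ has an irreducible Stone cover $\overline\E\to\E$ with $\overline\E$ projective, unique up to equivalence over $\E$. It factors through every coherent surjection onto $\E$, and $\overline\E$ has enough points if $\E$ does.

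If $\E$ is irreducible, the automorphisms of this cover form a compact $T_1$ semitopological group $\Gal(\E)$. Its closed subgroups correspond to the perfect intermediate Stone covers (Definition~\ref{def:perfect}).
\end{MThm}

\subsection*{Comparing with earlier work}
The following table shows how these notions specialise (Examples~\ref{ex:ramsey} and \ref{ex:cover}). In it, $\Gamma$ is a non-archimedean group.

\begin{center}\small
\begin{tabular}{l||l|l|l}
topos & projective when & cover & automorphisms\\ \hline
locale & extremally disconnected & Gleason cover & trivial\\
\'etale, of a field & separably closed & separable closure & Galois group\\
$\BG$ & extremely amenable & universal minimal flow & its automorphisms
\end{tabular}
\end{center}

Several parts of the argument have close precedents. For $\BG$, the equivalence of (iii) and (iv) is the correspondence of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, whose local form is due to Blass \cite{Bla}. Ransom \cite{Ran} has a related criterion for symmetric extensions, and Hadek \cite{Had} one for locally finite categories.

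The closest work is that of Hrushovski \cite{Hru}, who defines Ramsey first-order theories and shows that every complete theory has a unique minimal Ramsey expansion. Our Ramsey property is his, transposed to toposes. Injective hulls of algebras in a topos were studied by Ebrahimi \cite{Ebr}, and injective Boolean algebras over a locale by Banaschewski and Bhutani \cite{BB}. The topology on $\Gal(\E)$ and the shape of the correspondence come from Ellis's theory of minimal flows \cite{Ell}. Hrushovski asks for such a correspondence for Ramsey expansions, in the third open problem of his introduction.

To our knowledge, the new results are the equivalence of the Ramsey property with (i), (ii) and (v) for arbitrary toposes, Theorem~\ref{B}, and the universal property and Galois theory of the cover in this generality.

\begin{nrmk}
Condition (i) covers theories with arbitrary sorts and existential axioms, while (iii) is propositional. The link is that a homomorphism $\pi_*2\to 2$ acts as an ultrafilter on a Barr cover, with ultraproducts landing in $\E$. We can therefore build a model where choice is available, and then bring it down.
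\end{nrmk}

\subsection*{Organisation of the paper}
Section~\ref{s:course} collects the facts we need on Boolean algebras and coherent morphisms. Section~\ref{s:col} relates them to colourings. Section~\ref{s:los} is an interlude on ultraproducts over a base, which Section~\ref{s:proj} uses to prove the equivalence of (i)--(iv) and Theorem~\ref{B}. Section~\ref{s:vu} treats vu-cocones and completes Theorem~\ref{A}. Section~\ref{s:cover} proves Theorem~\ref{C} and describes the cover in terms of vu-arrows.

\section{A short course on Stone covers}\label{s:course}

\subsection{Boolean algebras}
Let $\Bool(\E)$ be the category of Boolean algebras in $\E$. Its initial object is $2$. We write $B(A)=\Hom(A,B)$, and $f^*b$ for the restriction of $b\in B(A)$ along $f:A'\to A$. Injectivity is always with respect to monomorphisms. Direct images preserve injective algebras, since inverse images preserve monomorphisms.

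\begin{defn}
An algebra $B$ is \emph{proper} if $2\to B$ is monic, that is, if $0\neq 1$ in $B(A)$ whenever $A\neq 0$. It is \emph{simple} if it is proper and every homomorphism from it to a proper algebra is monic.
\end{defn}

Inverse images preserve proper algebras. So does $f_*$ when $f^*$ reflects the initial object, for instance when $f$ is a surjection or a dense embedding.

\begin{lem}\label{lem:simple}
A proper algebra $B$ is simple if and only if, for each non-zero $b\in B(A)$, there are $A'\neq 0$ and $f_1,\dots,f_n:A'\to A$ with $\bigvee_i f_i^*b=1$. In particular, subalgebras of simple algebras are simple.
\end{lem}
\begin{proof}
A homomorphism is monic when its kernel is zero. So $B$ is simple exactly when $B/(b)$ is improper for each non-zero $b$. This means that $1$ is a section of the ideal $(b)$ over some non-initial object. The sections of $(b)$ are those lying locally below a finite join of restrictions of $b$. Since any cover of a non-initial object has a non-initial member, the claim follows.
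\end{proof}

\subsection{Barr covers}
Throughout, $\G$ denotes the topos of sheaves on a complete Boolean algebra $\mathbb B$. It is Boolean, and its epimorphisms split. Recall Sikorski's theorem: complete Boolean algebras are injective in $\Bool(\Set)$.

\begin{lem}\label{lem:barr}
The algebra $2$ is injective in $\Bool(\G)$. Hence, for a Barr cover $\pi:\G\to\E$, the algebra $I=\pi_*2$ is proper and injective, and each $I(A)$ is complete.
\end{lem}
\begin{proof}
For $B\in\Bool(\G)$ and $u\in\mathbb B$ we have $B(1)\cong B(u)\times B(\neg u)$, so $B(u)=B(1)/(\neg u)$. Homomorphisms $B\to 2$ are therefore the homomorphisms $B(1)\to\mathbb B$ under $\mathbb B$. These extend along monomorphisms by Sikorski's theorem. Finally, $I(A)$ is the lattice of subobjects of $\pi^*A$.
\end{proof}

\begin{lem}\label{lem:pit}
For a Barr cover $\pi$, the following are equivalent:
\begin{enumerate}
\item every proper algebra in $\E$ has a homomorphism to $2$;
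\item there is a homomorphism $\pi_*2\to 2$;
\item $2$ is injective in $\Bool(\E)$.
\end{enumerate}
If they hold in $\E$, they hold in every slice $\E/A$.
\end{lem}
\begin{proof}
The algebra $\pi_*2$ is proper, so (i) gives (ii). Under (ii), $2$ is a retract of an injective algebra, which gives (iii). Under (iii), the monomorphism $2\to B$ splits for each proper $B$. For slices, note that $\pi/A:\G/\pi^*A\to\E/A$ is a Barr cover and that $(\pi/A)_*2=A^*\pi_*2$.
\end{proof}

\subsection{Coherent morphisms}
\begin{defn}
A \emph{coherent sketch} in $\E$ is an internal category $C$ with four marked subobjects: one of objects declared terminal, one of objects declared empty, one of commutative squares, and one of cospans. A \emph{model} is an internal covariant diagram on $C$ sending these, in the internal logic, to singletons, empty sets, pullbacks and jointly surjective pairs respectively. For $g:\D\to\E$, a model in $\D$ is a model of $g^*C$.
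\end{defn}

An internal coherent category $C$ is a coherent sketch, with its terminal objects, initial objects, pullbacks and binary covers marked. We use Diaconescu's theorem in the following form \cite[B3.2, C2.4]{El}: morphisms $\D\to\Sh_\E(C)$ over $\E$ correspond to models of $C$ in $\D$.

A distributive lattice in $\E$ is an internal coherent category. For a Boolean algebra $B$ we write $\rho:\Spec\,B\to\E$ for $\Sh_\E(B)$. This is the compact regular locale whose opens are the ideals of $B$. Lifts of $g:\D\to\E$ to $\Spec\,B$ correspond to homomorphisms $g^*B\to 2$.

\begin{lem}\label{lem:spec}
Let $B\in\Bool(\E)$.
\begin{enumerate}
\item The functor $\rho_*$ gives an equivalence from $\Bool(\Spec\,B)$ to the category of algebras under $B$. In particular $\rho_*2=B$.
\item The morphism $\rho$ is a surjection if and only if $B$ is proper. It is an irreducible surjection if and only if $B$ is simple.
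\item If $\E$ has enough points, so does $\Spec\,B$.
\end{enumerate}
\end{lem}
\begin{proof}\leavevmode
\begin{enumerate}
\item We argue inside $\E$. A sheaf $D$ of Boolean algebras on $B$ has $D(1)\cong D(b)\times D(\neg b)$. Sending $b$ to $(1,0)$ defines a homomorphism $B\to D(1)$, and $D(b)\cong D(1)/(\neg b)$. Conversely, for an algebra $D$ under $B$, the presheaf $b\mapsto D/(\neg b)$ is a sheaf by distributivity. These constructions are mutually inverse.
\item If $B$ is proper and $\pi$ is a Barr cover, then $\pi^*B$ maps to $2$ by Lemma~\ref{lem:barr}. So $\pi$ factors through $\rho$, which is therefore surjective. Conversely, $\rho^*B$ maps to $2$, so $\rho^*$ kills the equaliser of $0,1:1\rightrightarrows B$. If $\rho$ is surjective, this equaliser is initial. The second claim follows, because the closed subtoposes of $\Spec\,B$ are the spectra of the quotients of $B$.
\item The subobjects of the objects $\rho^*A$ generate, and they are the ideals of $A^*B$. Two such ideals $J\subsetneq J'$ differ at some germ $(p,\xi)$ of $A$. An ultrafilter of $B_p$ that meets $J'_\xi$ and misses $J_\xi$ is a point separating them.\qedhere
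\end{enumerate}
\end{proof}

\section{Colourings}\label{s:col}

Fix a Barr cover $\pi:\G\to\E$ and put $I=\pi_*2$.

\subsection{The injective hull}
The next proof is the usual construction of an injective hull.

\begin{prop}\label{prop:hull}
There is a simple injective subalgebra $R\subseteq I$. Any two simple injective algebras are isomorphic, and every homomorphism between them is invertible.
\end{prop}
\begin{proof}
The algebra $2$ is simple, and so is the union of a chain of simple subalgebras. Let $R$ be a maximal simple subalgebra of $I$. Let $J$ be an ideal of $I$ that is maximal subject to $J\cap R=0$.

A homomorphism from $I/J$ to a proper algebra is monic on $R$, hence monic by the maximality of $J$. So $I/J$ is simple. As $I$ is injective, the inclusion of $R$ extends to a homomorphism $I/J\to I$. Its image is simple and contains $R$, so it equals $R$. Thus $R$ is a retract of $I$, and is injective.

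Let $R$ and $R'$ be simple and injective. Extending $2\to R'$ gives a homomorphism $R\to R'$. Any such homomorphism is monic, so it has a retraction. The retraction is also monic, so both are invertible.
\end{proof}

We write $R_\E$ for this algebra. The conditions of Lemma~\ref{lem:pit} hold exactly when $R_\E=2$.

\subsection{The Ramsey property}
\begin{defn}\label{def:ramsey}
A \emph{colouring} of $A\in\E$ is a map $c:\pi^*A\to 2$, that is, an element of $I(A)$. A \emph{canonisation} of $c$ is a map $k:A\to 2$ in $\E$ such that
\[\bigwedge_{i\le n} f_i^*(c\leftrightarrow k)\neq 0\quad\text{in } I(A')\]
for all $A'\neq 0$ and all $f_1,\dots,f_n:A'\to A$. We say that $\E$ has the \emph{Ramsey property} if every colouring has a canonisation.
\end{defn}

When $\pi$ comes from a set of points $X$, a colouring is any function $c:|A|\to 2$. The condition asks for a germ $\zeta$ of $A'$ such that $c(f_i\zeta)=k(f_i\zeta)$ for all $i$.

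\begin{Thm}\label{thm:ramsey}
The topos $\E$ has the Ramsey property if and only if every proper algebra in $\E$ maps to $2$. It suffices to canonise the colourings of a generating family of objects.
\end{Thm}
\begin{proof}
Let $h:I\to 2$ be a homomorphism and $c$ a colouring, and put $k=h(c)$. Then $h(c\leftrightarrow k)=1$. So $h$ sends each meet in Definition~\ref{def:ramsey} to $1$, and none of them is zero.

Conversely, let $A$ be a generator and let $k$ canonise some $c\in R(A)\subseteq I(A)$. Put $d=\neg(c\leftrightarrow k)\in R(A)$. No finite join of restrictions of $d$ equals $1$ over a non-initial object. By Lemma~\ref{lem:simple}, $d=0$, so $c=k$. Hence $R=2$.
\end{proof}

\begin{ex}\label{ex:ramsey}\leavevmode
\begin{enumerate}
\item For a space, the condition says that each subset agrees with some clopen set on a dense set. This is a form of extremal disconnectedness.
\item For $\BG$, take $A=\Gamma/H$ with $H$ open. Then $k$ is constant, and each finite subset of $\Gamma/H$ must have a translate of colour $k$. This is the criterion for extreme amenability of \cite{KPT}.
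\item For the classifying topos of a complete Morleyised theory, take an $\omega$-saturated model as separating point. On a sort, $k$ is a formula without parameters, and we recover the Ramsey property of \cite{Hru}.
\end{enumerate}
\end{ex}

\section{Interlude: ultraproducts over a base}\label{s:los}

In this section $\pi:\G\to\E$ is any geometric morphism from sheaves on a complete Boolean algebra, and $h:\pi_*2\to 2$ is a homomorphism. For $\Set^S\to\Set$, such an $h$ is an ultrafilter on $S$, and the functor below is the usual ultraproduct.

\begin{prop}\label{prop:los}
There are a functor $U:\G\to\E$ preserving finite limits, finite coproducts and epimorphisms, and a natural transformation $\eta:\mathrm{id}\Rightarrow U\pi^*$.
\end{prop}
\begin{proof}
Present $\E$ as sheaves on a small full generating subcategory closed under finite limits and subobjects. For $A$ in this site, let $\Phi(A)$ be the filter of subobjects $d\subseteq\pi^*A$ with $h(d)=1$. These filters are stable under restriction. For $M\in\G$, define a presheaf by
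\[P_M(A)=\colim_{d\in\Phi(A)}\Hom(d,M),\]
and let $UM$ be its sheafification.

The colimits are filtered, so $U$ preserves finite limits. It preserves epimorphisms because these split in $\G$. The set $P_0(A)$ is empty unless $h(0)=1$ in $2(A)$, that is, unless $A=0$. So $U0=0$.

It follows that $UM_0\sqcup UM_1\to U(M_0\sqcup M_1)$ is monic. To see that it is epic, take $a:d\to M_0\sqcup M_1$ with $d\in\Phi(A)$, and put $d_i=a^{-1}M_i$. The complemented subobjects $A_i=h(d_i)$ cover $A$. The restriction of $d_i$ to $A_i$ lies in $\Phi(A_i)$. So over $A_i$ the class of $a$ comes from $P_{M_i}$.

Finally, $\eta$ sends a section $y:A\to Y$ to the class of $\pi^*y$.
\end{proof}

\begin{Thm}\label{thm:descend}
A coherent sketch in $\E$ that has a model in $\G$ has a model in $\E$.
\end{Thm}
\begin{proof}
Let $M$ be a model of $\pi^*C$. As $U$ preserves finite limits, $U\pi^*C$ is a coherent sketch and $UM$ is a diagram on it.

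Each of the four conditions on a model concerns one map over the corresponding marked object. That map is built from the diagram by finite limits and finite coproducts, and is required to be invertible or epic. For example, over the object of marked cospans $a\to c\leftarrow b$, the map $M_a\sqcup M_b\to M_c$ must be epic. The functor $U$ preserves such conditions, so $UM$ is a model.

By naturality, $\eta$ gives an internal functor $C\to U\pi^*C$ that preserves the markings. Restrict $UM$ along it. The four maps for the restriction are pullbacks of those for $UM$, so the restriction is a model of $C$.
\end{proof}

\section{Projectivity}\label{s:proj}

\subsection{Sections}
\begin{Thm}\label{thm:proj}
Conditions (i)--(iv) of Theorem~\ref{A} are equivalent. They pass from $\E$ to its slices.
\end{Thm}
\begin{proof}
(i)$\Rightarrow$(ii). Let $Y$ be a compact regular locale in $\E$ that surjects onto $\E$, with frame $L$. Let $\widehat Y$ be the coherent locale whose opens are the ideals of $L$. Taking joins of ideals gives a map $Y\to\widehat Y$. So $\widehat Y$ surjects onto $\E$, and has a section.

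It remains to find a map $\widehat Y\to Y$. Write $b\prec a$ for $\neg b\vee a=1$. The assignment $a\mapsto\{b: b\prec a\}$ preserves finite meets. If $b\prec\bigvee_i a_i$, then regularity and compactness put $b$ below a finite join of elements, each of which is $\prec$ some $a_i$. So the assignment preserves joins as well. This standard argument is constructive, hence valid in $\E$.

(ii)$\Rightarrow$(iii). Apply (ii) to $\Spec\,B$, using Lemma~\ref{lem:spec}(ii).

(iii)$\Rightarrow$(i). Let $\Sh_\E(C)\to\E$ be surjective, and choose a Barr cover $\G\to\Sh_\E(C)$. The composite $\pi:\G\to\E$ is a Barr cover, and $C$ has a model in $\G$. By (iii) there is a homomorphism $\pi_*2\to 2$. Theorem~\ref{thm:descend} gives a model in $\E$, that is, a section.

The equivalence with (iv) is Theorem~\ref{thm:ramsey}. The claim on slices follows from Lemma~\ref{lem:pit}.
\end{proof}

The same construction applies over any base once we pass to a Stone cover.

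\begin{prop}\label{prop:refine}
For every coherent surjection $\F\to\E$, some Stone cover of $\E$ factors through $\F$.
\end{prop}
\begin{proof}
Write $\F=\Sh_\E(C)$, take $\pi:\G\to\F\to\E$ as above, and put $I=\pi_*2$. The counit $\pi^*I\to 2$ lifts $\pi$ to $\pi':\G\to\Spec\,I$. The functor $\rho_*$ sends $2\to\pi'_*2$ to the identity of $I$, so $\pi'_*2=2$ by Lemma~\ref{lem:spec}(i). Theorem~\ref{thm:descend}, applied to $\pi'$ and $\rho^*C$, gives a model of $C$ in $\Spec\,I$.
\end{proof}

\subsection{Deligne's theorem}
\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $\E$ is Boolean and that $\E/W$ is projective, with $W$ covering $1$. Let $\F=\Sh_\E(C)$. This topos is generated by the total objects $y(c)$ of the families of representables indexed by maps $c:A\to C_0$. It suffices to show that each proper subobject $N\subsetneq y(c)$ stays proper under some local section.

The slice $\F/y(c)$ is the topos of sheaves on the coherent category $A^*C/c$ in $\E/A$. The subobject $N$ corresponds to a sieve $S$ of objects of this category. The closed complement of $N$ classifies the models that are empty on $S$. These are the models of the sketch $C'$ obtained by also declaring the objects of $S$ empty.

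This closed subtopos is non-degenerate. Take a Barr cover $\G$ of it. Every subtopos of a Boolean topos is open, so the image of $\G$ in $\E/A$ is $\E/A'$ for some $A'\neq 0$. Put $A''=A'\times W\neq 0$. Then $C'$ has a model in a Barr cover of $\E/A''$, namely a slice of $\G$. The topos $\E/A''$ is projective, being a slice of $\E/W$. By Theorem~\ref{thm:descend}, $C'$ has a model in $\E/A''$. This is a morphism $s:\E/A''\to\F/y(c)$ over $\E$ with $s^*N=0$. Its composite with $\F/y(c)\to\F$ does not invert $N\to y(c)$.

Conversely, suppose that Deligne's theorem holds over $\E$, and fix a Barr cover $\pi$. The Stone cover $\Spec(\pi_*2)$ then has local sections over objects that cover $1$. Let $W$ be the sum of a set of such objects that covers $1$. We obtain a homomorphism $W^*\pi_*2\to 2$, so $\E/W$ is projective.

To see that $\E$ is Boolean, let $V\subseteq A$ be $\neg\neg$-dense. Let $B$ be the free Boolean algebra on $A$ modulo the generators in $V$. Then $\Spec\,B$ classifies the maps $A\to 2$ that vanish on $V$. In each slice of $\E$ the only such map is $0$, by density. Since the local sections are jointly surjective, the generic such map is $0$. Hence so is each of its pullbacks. One of these is the characteristic map of the complement of $\pi^*V$ in $\pi^*A$. Thus $\pi^*V=\pi^*A$, and $V=A$.
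\end{proof}

\section{Vu-cocones}\label{s:vu}

In this section $X$ is a separating set of points and $\pi:\Set^X\to\E$ is its Barr cover. So $I(A)$ is the power set of $|A|$. For $D\subseteq|A|$ and $\xi\in A_p$, let $D_\xi\in I_p$ be the image of $\xi$ under $D:A\to I$. The counit consists of homomorphisms $\varepsilon_x:I_x\to 2$, with $\varepsilon_x(D_\xi)=1$ exactly when $(x,\xi)\in D$.

\subsection{Vu-arrows up to thickening}
We follow the conventions of \cite[Section~1]{SY}. For an ultrafilter $\sigma$, a \emph{vu-arrow} $f:p\vuto\sigma q_s$ is a natural transformation $p^*\Rightarrow\int_{s:\sigma}q_s^*$ into the ultraproduct. It sends a germ $\xi$ to a $\sigma$-family $f_*\xi$. It composes with vu-arrows $g_s$ of shapes $\tau_s$ to give a vu-arrow $g_s\circ f$ of shape $\sum_{s:\sigma}\tau_s$. Reindexing along a map of ultrafilters $\phi:\lambda\to\sigma$ gives its \emph{thickening} $\phi^*f$.

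Take $f:p\vuto\sigma x_s$ and $g:p\vuto\tau y_t$ with codomains in $X$. We write $f\approx g$ if they have a \emph{common thickening}. This means that there are $\phi:\lambda\to\sigma$ and $\psi:\lambda\to\tau$ such that $x_{\phi\ell}=y_{\psi\ell}$ for $\lambda$-all $\ell$, and $\phi^*f=\psi^*g$. The \emph{type} of $f$ is the homomorphism
\[u_f:\ I_p\xrightarrow{\ f_*\ }\int_{s:\sigma}I_{x_s}\xrightarrow{\ (\varepsilon_{x_s})\ }\int_{s:\sigma}2=2.\]
So $u_f(D_\xi)=1$ exactly when $(x_s,(f_*\xi)_s)\in D$ for $\sigma$-all $s$. By the definition of composition,
\begin{equation}\label{eq:type}
u_{g_s\circ f}(a)=\lim_{s:\sigma}u_{g_s}\big((f_*a)_s\big)\qquad\text{for } a\in I_p.
\end{equation}

The surjectivity in the next statement uses the merging technique of \cite{SY}. For automorphism groups, the statement is related to Zucker's description of the greatest ambit \cite{Zuc}.

\begin{prop}\label{prop:types}
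For any point $p$, every homomorphism $I_p\to 2$ is the type of a vu-arrow from $p$ into $X$. Moreover $u_f=u_g$ if and only if $f\approx g$.
\end{prop}
\begin{proof}
Let $u:I_p\to 2$ be a homomorphism. The neighbourhoods of $p$ in a site form a cofiltered category, which we may replace by a codirected poset \cite[Theorem~1.5]{AR}. So there is a codirected system $(A_\ell,\xi_\ell)_{\ell\in L}$ with $p^*=\colim_\ell\Hom(A_\ell,-)$. The set
\[\tau_\ell=\{D\subseteq|A_\ell| : u(D_{\xi_\ell})=1\}\]
is an ultrafilter on $|A_\ell|$. Choose an ultrafilter $\lambda$ on $L$ containing all the principal downsets. Put $\sigma=\sum_{\ell:\lambda}\tau_\ell$, an ultrafilter on triples $(\ell,x,\zeta)$.

A germ $\xi\in A_p$ is represented by compatible maps $a_\ell:A_\ell\to A$ for all small enough $\ell$. Define
\[(f_*\xi)_{(\ell,x,\zeta)}=a_\ell(\zeta)\in A_x.\]
Two choices of representatives agree for small enough $\ell$. So $f$ is well defined, and it is natural in $A$. For $D\subseteq|A|$, we have $a_\ell^*D\in\tau_\ell$ exactly when $u(D_\xi)=1$. Hence $u_f=u$.

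Thickening does not change the type. Conversely, suppose $u_f=u_g$, where $\sigma$ and $\tau$ live on $S$ and $T$. Choose representing families for $f_*\xi$ and $g_*\xi$, for each germ $\xi$ at $p$ of an object of the site. Let $E_\xi$ be the set of $(s,t)$ at which both families are defined, $x_s=y_t$, and $(f_*\xi)_s=(g_*\xi)_t$.

We claim that the $E_\xi$ and the rectangles $S'\times T'$ with large sides have the finite intersection property. Given germs $\xi_i$ of $A_i$ for $i\le n$, shrink $S'$ and $T'$ so that the chosen families are defined on them. Put $\xi=(\xi_i)_i$ and
\[D=\big\{\big(x_s,((f_*\xi_i)_s)_i\big) : s\in S'\big\}\subseteq\textstyle|\prod_iA_i|.\]
Then $u_g(D_\xi)=u_f(D_\xi)=1$. So some $t\in T'$ gives an element of $D$, which proves the claim.

Take an ultrafilter on $S\times T$ containing all these sets. Along its projections, the thickenings of $f$ and $g$ agree on the objects of the site, hence everywhere.
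\end{proof}

\subsection{The characterisation on points}
\begin{defn}\label{def:cocone}
A \emph{vu-cocone} on $X$ is a family $(\gamma_x)_{x\in X}$, where $\gamma_x$ is a vu-arrow from $x$ into $X$, such that
\[\gamma_{y_t}\circ f\approx\gamma_x\qquad\text{for every } f:x\vuto\tau y_t \text{ in } X.\]
\end{defn}

\begin{Thm}
The topos $\E$ is projective if and only if $X$ carries a vu-cocone.
\end{Thm}
\begin{proof}
By Proposition~\ref{prop:types} and \eqref{eq:type}, a vu-cocone exists if and only if there are homomorphisms $u_x:I_x\to 2$ such that
\begin{equation}\label{eq:nat}
u_x(a)=\lim_{t:\tau}u_{y_t}\big((f_*a)_t\big)\qquad\text{for all } f:x\vuto\tau y_t\text{ and } a\in I_x.
\end{equation}
The stalks of a homomorphism $I\to 2$ satisfy \eqref{eq:nat}, by the naturality of $f$.

Conversely, suppose \eqref{eq:nat} holds. The set $K=\{(x,a):u_x(a)=1\}\subseteq|I|$ is a map $K:I\to I$. Condition \eqref{eq:nat} says that $u_f(K_a)=u_x(a)$ for every vu-arrow $f$ out of $x$. By Proposition~\ref{prop:types}, every homomorphism $I_x\to 2$ takes the value $u_x(a)$ on $K_a$. So $K_a=u_x(a)\in 2\subseteq I_x$. As $X$ is separating, $K$ factors through a map $h:I\to 2$ with stalks $u_x$, and $h$ is a homomorphism. We conclude by Lemma~\ref{lem:pit} and Theorem~\ref{thm:proj}.
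\end{proof}

This completes the proof of Theorem~\ref{A}.

\begin{ex}\leavevmode
\begin{enumerate}
\item In a space, a vu-arrow out of $x$ is, up to common thickening, an ultrafilter converging to $x$. A vu-cocone is a continuous choice of such ultrafilters.
\item Let $C$ be the category of finite ordinals and increasing injections, and let $X$ consist of the evaluation points of $[C,\Set]$. Up to common thickening, a vu-arrow out of $n$ is an ultrafilter on the arrows out of $n$. Fix a non-principal ultrafilter $\nu$ on $\omega$. Let $\gamma_n$ contain the sets $D$ such that
\[(\forall a_0:\nu)\cdots(\forall a_{n-1}:\nu)(\forall m:\nu)\quad (a:n\to m)\in D.\]
Composing with an arrow of $C$ only deletes vacuous quantifiers, so this is a vu-cocone. Condition (iv) of Theorem~\ref{A}, applied to representables, is then the finite Ramsey theorem.
\end{enumerate}
\end{ex}

\section{The projective cover}\label{s:cover}

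\subsection{Existence and uniqueness}
Put $\overline\E=\Spec\,R_\E$.

\begin{Thm}\label{thm:cover}\leavevmode
\begin{enumerate}
\item For $B\in\Bool(\E)$, the topos $\Spec\,B$ is projective if and only if $B$ is injective.
\item Up to equivalence over $\E$, the cover $\overline\E\to\E$ is the only irreducible Stone cover with projective domain. If $\E$ has enough points, so does $\overline\E$.
\item The cover $\overline\E\to\E$ factors through every coherent surjection onto $\E$. Every morphism from a projective topos to $\E$ factors through $\overline\E$.
\end{enumerate}
\end{Thm}
\begin{proof}\leavevmode
\begin{enumerate}
\item If $\Spec\,B$ is projective, then $2$ is injective there, so $B=\rho_*2$ is injective. Conversely, let $B$ be injective and let $D$ be a proper algebra in $\Spec\,B$. The monomorphism $B\to\rho_*D$ splits. By Lemma~\ref{lem:spec}(i), the splitting is a homomorphism $D\to 2$.
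\item By (i) and Lemma~\ref{lem:spec}(ii), such covers are the spectra of simple injective algebras. Apply Proposition~\ref{prop:hull} and Lemma~\ref{lem:spec}(iii).
\item Every proper algebra maps to $R_\E$, so $\overline\E$ factors through every Stone cover. Now use Proposition~\ref{prop:refine}. If $g:\D\to\E$ has projective domain, the proper algebra $g^*R_\E$ maps to $2$.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:dense}
If $j:\D\to\E$ is a dense embedding, then $R_\E\cong j_*R_\D$. In particular, $\E$ is projective if and only if it is De Morgan and its subtopos of $\neg\neg$-sheaves is projective.
\end{prop}
\begin{proof}
The algebra $j_*R_\D$ is proper and injective. Let $v:j_*R_\D\to B$ be a homomorphism with $B$ proper. Then $j^*v:R_\D\to j^*B$ is monic, hence so is $j_*j^*v$. This map factors as $v$ followed by the unit, so $v$ is monic. Thus $j_*R_\D$ is simple, and Proposition~\ref{prop:hull} applies.

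It follows that $R_\E=2$ if and only if $R_\D=2$ and $j_*2=2$. For $\neg\neg$-sheaves we have $j_*2=\Omega_{\neg\neg}$, and $\Omega_{\neg\neg}=2$ is De Morgan's law.
\end{proof}

Johnstone's cover is $\Spec\,\Omega_{\neg\neg}$. It therefore agrees with $\overline\E$ exactly when the topos of $\neg\neg$-sheaves is projective.

\subsection{Galois theory}
We now suppose $\E$ irreducible, and write $R=R_\E$. Let $\Gal(\E)=\Aut(R)$, with the topology generated by the sets
\[[a,b]=\{g : g(a)\wedge b\neq 0\},\qquad A\in\E,\quad a,b\in R(A).\]
The Stone covers between $\overline\E$ and $\E$ are the spectra of the subalgebras $B\subseteq R$. We write $G_B$ for the pointwise stabiliser of $B$, and $R^H$ for the subalgebra fixed by a subgroup $H$.

\begin{defn}\label{def:perfect}
An extension $B\subseteq B'$ of simple algebras is \emph{radicial} if any two homomorphisms from $B'$ to a simple algebra that agree on $B$ are equal. A simple algebra, or its spectrum, is \emph{perfect} if the algebra has no strictly larger radicial extension.
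\end{defn}

Radicial extensions play the part of purely inseparable extensions of fields, and of proximal extensions of flows.

\begin{Thm}\leavevmode
\begin{enumerate}
\item The space $\Gal(\E)$ is compact and $T_1$. Translations and inversion are homeomorphisms.
\item The maps $H\mapsto R^H$ and $B\mapsto G_B$ are inverse bijections between the closed subgroups of $\Gal(\E)$ and the perfect subalgebras of $R$.
\end{enumerate}
\end{Thm}
\begin{proof}\leavevmode
\begin{enumerate}
\item Translations and inversion permute the sets $[a,b]$. The condition $g(a)=b$ defines the complement of $[a,\neg b]\cup[\neg a,b]$. So points and pointwise stabilisers are closed.

For compactness, we find a limit of an arbitrary ultrafamily $(g_s)_{s:\sigma}$. Put $D=\colim_{S'\in\sigma}R^{S'}$. The diagonal $\delta:R\to D$ is monic, so it has a retraction $r$. The $g_s$ define a homomorphism $\gamma:R\to D$, and $g=r\gamma$ is an automorphism by Proposition~\ref{prop:hull}. If $g_s\notin[a,b]$ for $\sigma$-all $s$, then $\gamma(a)\wedge\delta(b)=0$. Applying $r$ gives $g\notin[a,b]$. So $(g_s)$ converges to $g$.

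\item We first show that the sets $[a,b]$ form a basis. For $c\in R(A)$ and $c'\in R(A')$, let $c\boxtimes c'\in R(A\times A')$ be the meet of their restrictions. Suppose both are non-zero. By Lemma~\ref{lem:simple}, finitely many restrictions of $c$ have join $1$ over some $Y\neq 0$, and likewise for $c'$ over some $Y'\neq 0$. So finitely many restrictions of $c\boxtimes c'$ have join $1$ over $Y\times Y'$, which is non-initial. Hence $c\boxtimes c'\neq 0$. This gives
\[[a,b]\cap[a',b']=[a\boxtimes a',\,b\boxtimes b'].\]

Next we show that $G_{R^H}$ is the closure of $H$. It is closed and contains $H$. Let $g\in G_{R^H}\cap[a,b]$. The algebra $R(A)$ is complete, being a retract of $I(A)$. The element $\hat a=\bigvee_{k\in H}k(a)$ is fixed by $H$, so $g(a)\le g(\hat a)=\hat a$. Hence $\hat a\wedge b\neq 0$, and $k(a)\wedge b\neq 0$ for some $k\in H$. So every basic neighbourhood of $g$ meets $H$.

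It remains to see that $B=R^{G_B}$ exactly when $B$ is perfect. Since $R$ is injective, every simple extension of $B$ embeds in $R$ over $B$. For the same reason, every homomorphism from a subalgebra of $R$ into $R$ extends to an automorphism.

So it suffices to show that $B\subseteq B'\subseteq R$ is radicial if and only if $G_B$ fixes $B'$. If it is radicial, compare each element of $G_B$ with the inclusion. Conversely, suppose $G_B$ fixes $B'$. Take two homomorphisms from $B'$ to a simple algebra that agree on $B$. Embed that algebra in $R$, and extend the two maps to automorphisms $g$ and $g'$. Then $g^{-1}g'\in G_B$, so $g$ and $g'$ agree on $B'$.\qedhere
\end{enumerate}
\end{proof}

Together with Theorem~\ref{thm:cover}, this proves Theorem~\ref{C}. We can now account for the table in the introduction.

\begin{ex}\label{ex:cover}\leavevmode
\begin{enumerate}
\item For a locale, the $\neg\neg$-sheaves form a projective topos by Lemma~\ref{lem:barr}. So $R=\Omega_{\neg\neg}$ and $\overline\E$ is the Gleason cover. It has no non-trivial automorphism.
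\item For $\Gamma$ non-archimedean, the Boolean algebras in $\BG$ are the clopen algebras of zero-dimensional compact $\Gamma$-flows. The simple ones come from minimal flows. The universal minimal flow is zero-dimensional \cite{KPT}, so its clopen algebra is $R$.
\item If $\Gamma$ is profinite, this flow is $\Gamma$ itself and $\Gal(\BG)\cong\Gamma$. By Proposition~\ref{prop:dense}, the Galois group of the \'etale topos of an integral scheme is the absolute Galois group of its function field.
\item For the Schanuel topos, the flow is the space of linear orders on $\omega$ \cite{GW}. The Galois group has order two and is generated by reversal.
\end{enumerate}
\end{ex}

\subsection{The cover in terms of points}
When there are enough points, both the cover and its group can be read off a single idempotent family of vu-arrows. Let $X$ be a separating set of points of any topos $\E$. Let $\mathcal M$ be the set of families $(f_x)_{x\in X}$ of vu-arrows from $x$ into $X$, taken up to $\approx$.

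\begin{prop}
Composition of vu-arrows makes $\mathcal M$ a monoid. It has an idempotent $e$ such that:
\begin{enumerate}
\item the points of $\overline\E$ above a point $p$ are the $\approx$-classes of vu-arrows $g$ from $p$ into $X$ with $e\circ g\approx g$;
\item $e\mathcal Me$ is a group, isomorphic to $\Aut(R_\E)$.
\end{enumerate}
\end{prop}
\begin{proof}
By adjunction, endomorphisms $\theta$ of $I=\pi_*2$ correspond to the families of homomorphisms $\varepsilon_x\theta_x:I_x\to 2$. By Proposition~\ref{prop:types}, these correspond to the elements $f$ of $\mathcal M$. Formula \eqref{eq:type} gives $u_{f\circ g}=u_g\theta_p$ for every vu-arrow $g$ from $p$ into $X$. So composition is well defined on $\mathcal M$, and makes it the opposite of the endomorphism monoid of $I$.

Let $e$ correspond to a retraction $\theta$ of $I$ onto $R_\E$. The points above $p$ are the homomorphisms $(R_\E)_p\to 2$. These are the $u:I_p\to 2$ with $u\theta_p=u$, which proves (i). The monoid $e\mathcal Me$ is opposite to the endomorphism monoid of $R_\E$. The latter is a group by Proposition~\ref{prop:hull}, which proves (ii).
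\end{proof}

\end{document}
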